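\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ins}{\mathcal{I}}
\newcommand{\Qry}{\mathcal{Q}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\area}{\operatorname{area}}

\title{Ordered Linear Probing with Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Kuszmaul (FOCS'24) proved that ordered linear probing with tombstones has amortized expected insertion time $\Theta(x\log^{1.5}x)$ at load factor $1-1/x$, given a fully random hash function. They asked whether $O(1)$-independence is enough even for a bound of $x\polylog x$.

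We show that it is not. The independence needed for $x\polylog x$ is $\Theta(\log x/\log\log x)$, and their entire theorem holds with $O(\log x)$-independence. With $5$-independence and the best rebuild window, the worst-case amortized time is $\Theta(x^{5/4})$. With $k$-independence for $k=9,17,33,\ldots$, it is $x^{k/(k-1)}$ up to logarithmic factors.
\end{abstract}

\section{Introduction}

Linear probing is usually analyzed with a fully random hash function and implemented with a much weaker one. For the classical bounds, this gap is harmless, since $5$-independence gives the same asymptotics as full randomness. In this paper, we show that the newer amortized bounds, which rely on tombstones, behave differently, and we measure how they depend on the independence of the hash function.

\paragraph{Background on linear probing.}
In a table with $n$ slots and load factor $1-1/x$, a linear-probing insertion takes expected time $\Theta(x^2)$ \cite{Knuth}. If each run is kept sorted by hash, which is called \defn{ordered linear probing} \cite{AK}, then queries take expected time $\Theta(x)$. Bender, Kuszmaul, and Kuszmaul \cite{BKK} discovered that the tombstones left by deletions reduce the amortized insertion time to $x\polylog x$, as long as they are not cleared too often. They called this \emph{anti-clustering}. Braverman and Kuszmaul then found the exact trade-off.

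\begin{theorem}[Main theorem of \cite{BK}]\label{thm:prev}
Let $x\le n^{o(1)}$ and $1\le\beta\le x$. Suppose that the hash function is fully random, the load factor is at most $1-1/x$, and tombstones are cleared after every $R=n/\beta$ insertions. On a worst-case workload, ordered linear probing has amortized expected update time $\Theta(x\log^{1.5}x+\beta x)$ and expected query time $\Theta(x+\beta^{-1}x\log^{1.5}x)$.
\end{theorem}

\paragraph{The role of independence.}
A hash function is \defn{$k$-independent} if any $k$ keys have independent, uniform hashes. The classical $O(x^2)$ bound holds for $k=5$ and can fail for $k=4$ \cite{PPR,PT12,PT16}; see Zwick \cite{Zwick} for a recent account. Bender et al.\ note that their $x\polylog x$ bound extends to tabulation hashing. They also show that $5$-independence suffices for graveyard hashing, a different data structure that plants artificial tombstones. Whether $O(1)$-independence gives $x\polylog x$ for ordered linear probing itself is posed as a question in \cite[Section 2]{BK}.

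\paragraph{This paper: the independence needed for anti-clustering.}
Throughout, logarithms are binary, $n/x$ and $R=n/\beta$ are integers, and
\[
2\le x\le n^{1/4},\qquad 1\le\beta\le x,\qquad y=x/\beta .
\]
Consider all $k$-independent hash functions, and all workloads that are fixed in advance and keep the load factor at most $1-1/x$. Let $\Ins_k$ be the supremum of the expected total time spent on insertions, deletions, and rebuilds, divided by the number of insertions. Let $\Qry_k$ be the supremum of the expected time of a query. Finally, let
\[
\nu(k)=\lfloor k/2\rfloor+\lfloor k/4\rfloor+\lfloor k/8\rfloor+\cdots\le k-1 .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge5$ (which may depend on $x$),
\[
\Omega\left(\frac{x\,y^{1/\nu(k)}}{\log^Cx}+\beta x\right)\le \Ins_k\le O\left(x\,y^{C/k}\log^{1.5}x+\beta x\right).
\]
The same bounds hold for $\beta\Qry_k$. The hidden constants are absolute.
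\end{theorem}

For any $\beta$, at least one of $\beta$ and $y^{1/(k-1)}$ is at least $x^{1/k}$. This gives a negative answer to the question of \cite{BK}.

\begin{corollary}
Let $k\ge5$.
\begin{enumerate}
\item If $k\ge\log x$, then Theorem \ref{thm:prev} holds with worst-case $k$-independent hashing, and its upper bounds hold for all $x\le n^{1/4}$.
\item For every $\beta$, we have $\Ins_k=\Omega(x^{1+1/k}/\log^Cx)$.
\item Some $\beta$ gives $\Ins_k\le x\polylog x$ if and only if $k=\Omega(\log x/\log\log x)$.
\end{enumerate}
\end{corollary}

\paragraph{Exact exponents for constant independence.}
A second upper-bound argument shows that the exponent $1/\nu(k)$ is exactly right for infinitely many $k$, starting with $k=5$.

\begin{theorem}\label{thm:exact}
We have $\Ins_5=\Theta(xy^{1/3}+\beta x)$ and $\Qry_5=\Theta(x+y^{4/3})$. For every fixed $k=2^s+1$ with $s\ge2$,
\[
\Ins_k=O\left(xy^{1/(k-2)}+\beta x\right)\qquad\text{and}\qquad \Qry_k=O\left(x+y^{1+1/(k-2)}\right),
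\]
and both bounds are tight up to a factor of $\polylog x$.
\end{theorem}

So the best rebuild window under $5$-independence is $R=\Theta(n/x^{1/4})$, compared with $\Theta(n/\log^{1.5}x)$ under full randomness. It gives insertion time $\Theta(x^{5/4})$ and query time $\Theta(x)$. For $k=2^s+1$, taking $\beta=\Theta(x^{1/(k-1)})$ gives insertion time $O(x^{k/(k-1)})$.

For every other fixed $k\ge5$, the two theorems place the exponent of $\min_\beta\Ins_k$ between $1+1/k$ and $1+2/k$. The lower end is asymptotically correct when keys are never reinserted.

\begin{theorem}\label{thm:fresh}
Fix $k\ge5$, and allow only workloads that insert each key at most once. Then $\min_\beta\Ins_k$ is $\Omega(x^{1+1/k}/\polylog x)$ and $O(x^{1+1/k+O(k^{-3/2})})$.
\end{theorem}

Two questions are left open. We do not determine the exact exponent when $k-1$ is not a power of two. Also, the least independence that gives exactly $O(x\log^{1.5}x)$ is located only between $\Omega(\log x/\log\log x)$ and $O(\log x)$.

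\paragraph{Paper outline.}
Section \ref{sec:prelim} expresses running times in terms of monotone paths and reviews earlier techniques. Section \ref{sec:surplus}, the technical core, studies these paths under limited independence. Section \ref{sec:probing} returns to hash tables and proves the three theorems.

\section{Preliminaries and Background}\label{sec:prelim}

\paragraph{Ordered linear probing.}
Each slot is free or holds an \defn{entry}, meaning a key or a tombstone. To insert $u$, scan from $h(u)$ to the first slot that is free or holds an entry of hash at least $h(u)$. Put $u$ there, shifting keys to the right until a free slot or tombstone is consumed. A query scans from $h(u)$ until it meets $u$, a free slot, or a larger hash. A deletion turns $u$ into a tombstone with the same hash. Time is the number of slots inspected.

After every $R$ insertions, a \defn{rebuild} removes all tombstones in time $O(n)$. The period between rebuilds is a \defn{window}. As in \cite{BKK,BK}, comparisons across the end of the array follow the direction of travel. Formally, the array is repeated periodically along $\mathbb Z$, and the hash of an entry is its position minus the distance it has traveled.

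\paragraph{From running times to monotone paths.}
Number the states of a window by $\tau=0,\ldots,T$. Let $n_\tau(j)$ be the number of keys of hash $j$ present at time $\tau$. Let the \defn{overflow} $D_j(\tau)$ be the number of entries with hash less than $j$ and position at least $j$. The next two lemmas are versions of the crossing-number lemmas of \cite{BKK}. They hold for every hash function.

\begin{lemma}\label{lem:lpp}
We have
\[
D_j(\tau)=\max\ \sum_{i=j-t}^{j-1}\bigl(n_{\tau_i}(i)-1\bigr),
\]
where the maximum is over all $t\ge0$ and $0\le\tau_{j-t}\le\cdots\le\tau_{j-1}\le\tau$. Moreover, $D_j(\tau)\le2n$.
\end{lemma}
\begin{proof}
Entries are sorted by hash, and no free slot separates an entry from its hash. Hence the positions $[j+D_j,\,j+1+D_{j+1})$, which we call bucket $j$, consist either of the free slot $j$ or of exactly the entries of hash $j$.

Deletions do not change overflows. Suppose an insertion with hash $j$ consumes a free slot or tombstone in bucket $j'$, so that $j\le j'<j+n$. Then it increments exactly $D_{j+1},\ldots,D_{j'}$ (indices modulo $n$), and buckets $j,\ldots,j'-1$ afterwards hold only keys. There are no tombstones at time $0$. So, with $D_j(-1)=0$,
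\[
D_{j+1}(\tau)=\max\{0,\ D_{j+1}(\tau-1),\ D_j(\tau)+n_\tau(j)-1\}.
\]
Unrolling this recurrence gives the formula. The unrolling terminates, because using the last term $n$ times in a row would mean that $n$ keys are present. Finally, $D_j(\tau)\le D_j(0)+R\le2n$.
\end{proof}

We call $(\tau_{j-t},\ldots,\tau_{j-1})$ a \defn{path} of length $t$, and we call the sum its \defn{value}.

\begin{lemma}\label{lem:cost}
A query or deletion of $u$ takes time at most $D_{h(u)+1}(T)+2$. An unsuccessful query at time $\tau$ takes time at least $D_{h(u)}(\tau)$. The insertions of the window take total time at least $\sum_{j=1}^n(D_j(T)-D_j(0))$. They take total time at most $\sum_u(1+D_{h(u)+1}(T))$, where the sum has one term for each key present at time $0$ and one for each insertion.
\end{lemma}
\begin{proof}
The query bounds follow from the position of bucket $h(u)$. An insertion that increments $r$ overflows inspects at least $r$ slots. For the last claim, an insertion costs one, plus the displacement of the new key, plus the number of keys shifted. Charge each shift to the key that moves. During one stay in the table, a key $u$ is then charged at most its final displacement, which is at most $D_{h(u)+1}(T)$.
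\end{proof}

\paragraph{The path surplus problem.}
We use a centered form of the problem from \cite{BKK,BK}. It describes an interval of $t\le n$ slots, rescaled to $[0,1)$. Each key $u$ has a uniform position $p_u\in[0,n/t)$, and the positions are $\kappa$-independent. At most $2R$ operations occur, at distinct multiples of $1/(2R)$ in $(0,1]$. The operations on any one key alternate between insertion and deletion. An operation on $u$ at time $\tau$ places a dot at $(p_u,\tau)$, blue for an insertion and red for a deletion. Set $m=\sqrt{tR/n}$.

For a region $G$ of the unit square, let $\xi(G)$ be the number of blue dots minus the number of red dots in $G$, centered to have mean zero. Let $\zeta(G)$ be the number of distinct keys with a dot in $G$. For nondecreasing $\pi:[0,1)\to[0,1]$, let $G_\pi=\{(p,\tau):0<\tau\le\pi(p)\}$. The \defn{maximum surplus} is
\[
\Sur=\sup_\pi\xi(G_\pi)\ge0 .
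\]
Call a region \defn{simple} if each of its vertical sections is an interval. We write $\|X\|_r=(\E|X|^r)^{1/r}$.

\begin{lemma}[Core Facts]\label{lem:core}
Let $G$ be simple and let $\kappa$ be even.
\begin{enumerate}
\item $\E\zeta(G)\le2m^2\area(G)+(t/n)\operatorname{width}(G)$.
\item Both $\|\xi(G)\|_\kappa$ and $\|\zeta(G)-\E\zeta(G)\|_\kappa$ are $O(\sqrt{\kappa\,\E\zeta(G)}+\kappa)$.
\item If $G\subseteq G'$, then $|\xi(G)|\le\zeta(G')+\E\zeta(G')$.
\end{enumerate}
\end{lemma}
\begin{proof}
A time interval of length $\delta$ contains at most $2R\delta+1$ operations. Integrating over $p$ gives the first claim. Since colors alternate, each key contributes $0$ or $\pm1$ to the signed count in $G$, and contributes $0$ unless it has a dot there. This gives the third claim. It also shows that each quantity in the second claim is a sum of bounded, centered terms with total variance at most $\E\zeta(G)$. Its $\kappa$-th moment is the same as under full independence, so Bernstein's inequality applies.
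\end{proof}

\paragraph{The techniques known so far.}
For independent dots, the expected maximum surplus is $\Theta(m\log^{0.75}m)$. This is the central estimate in \cite{BK}, and it also appears in the earlier literature on up-right matching \cite{Shor,LS,RT}. The upper bound of \cite{BK} refines a path one scale at a time and takes union bounds over exponentially many shapes. Section \ref{sec:log} keeps this refinement, including the encoding by second differences, but takes union bounds only over short pieces of the path.

Our lower bound borrows two tools. One is the unpredictable path of \cite{BPP,HM}, which was used in \cite{ACHZ} to hide a path in noise. The other is the combination of duality and hypercontractivity that O'Donnell and Zhao \cite{OZ} use to repair almost $k$-independent distributions. Section \ref{sec:const} uses multiple Poisson integrals \cite{Last}, along with kernel norms of the kind found in moment bounds for $U$-statistics \cite{Adamczak}.

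\section{The Path Surplus Problem with Limited Independence}\label{sec:surplus}

Section \ref{sec:lower} hides a heavy path among $k$-independent signs, doubling the independence in each of about $\log k$ stages. Section \ref{sec:log} gives an upper bound that is sharp for logarithmic independence. Section \ref{sec:const} gives an upper bound for constant independence, which mirrors the construction by squaring a statistic once per stage.

\subsection{Lower Bound: Hiding a Path}\label{sec:lower}

Fix an integer $\mu\ge1$, and consider a grid in which each cell holds $\mu$ signs. A \defn{trail} is a choice of one cell per column, in strictly increasing rows, such that the signs within each chosen cell all agree. A \defn{gadget} is a distribution on the signs that always produces a trail and is \defn{even}, that is, invariant under negating all signs.

\begin{proposition}\label{prop:gadget}
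There is an absolute constant $C_0$ for which the following hold.
\begin{enumerate}
\item If $k,b\ge2$ are integers and $b\ge C_0\mu(k\log b)^{11}$, then there is a $k$-independent gadget with $N=b^{\nu(k)}$ columns and at most $k^2N$ rows.
\item There is a $5$-independent gadget with $N=\Theta(\mu^3)$ columns and $9N$ rows.
\end{enumerate}
\end{proposition}

We identify a distribution with its density $\phi$ relative to the uniform distribution, and write $\hat\phi(S)$ for its Fourier coefficients. It is $j$-independent exactly when $\hat\phi(S)=0$ for $1\le|S|\le j$. A \defn{$j$-corrector} for $\phi$ is an even function $g$ of mean zero such that $\hat g(S)=\hat\phi(S)$ for $1\le|S|\le2j$.

A \defn{$B$-route} is a random strictly increasing map $P:[B]\to[3B]$, identified with its graph, such that $p_v:=\Pr[v\in P]\le1/B$ for every $v\in[B]\times[3B]$.

\begin{lemma}[Doubling the Independence]\label{lem:double}
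Let $\phi$ be a $j$-independent gadget with $N$ columns and $M$ rows. Let $B\ge2$, let $g\le B/2$ be a $j$-corrector for $\phi$, and let $P$ be a $B$-route. Set $c_v=p_v/(1-p_v)\le2/B$. Arrange copies of the grid, called boxes, in $B$ columns and $3B$ rows. Given $P$, fill the boxes independently, using density $\phi$ for $v\in P$ and density $1-c_vg$ for $v\notin P$. The result $\phi'$ is a $(2j+1)$-independent gadget with $BN$ columns and $3BM$ rows.
\end{lemma}
\begin{proof}
Each $1-c_vg$ is an even, $j$-independent density. The trails in the boxes of $P$ join into one trail. Since $\phi'$ is even, it remains to check that $\hat\phi'(S)=0$ for $1\le|S|\le2j$. If $S$ meets two boxes, then it meets one of them in at most $j$ signs, so the coefficient vanishes even conditionally on $P$. If $S$ lies within box $v$, the coefficient is $p_v\hat\phi(S)-(1-p_v)c_v\hat g(S)=0$.
\end{proof}

Correctors come from duality, as in \cite{OZ}.

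\begin{lemma}\label{lem:dual}
For every even polynomial $F$ of degree at most $2j$ in some set of signs, there is an even function $g$ of those signs such that $|g|\le9^j\|F\|_2$ and the part of $g$ of degree at most $2j$ is $F$.
\end{lemma}
\begin{proof}
For $f$ of degree at most $2j$, Bonami's inequality \cite[Chapter 9]{OD} gives $\|f\|_4\le3^j\|f\|_2$. With H\"older's inequality, this gives $\|f\|_2\le9^j\|f\|_1$. So on these polynomials, the functional $f\mapsto\E[fF]$ has norm at most $9^j\|F\|_2$ with respect to $L^1$. By Hahn--Banach, it is represented by a function with this supremum bound. Let $g$ be the even part of that function.
\end{proof}

To iterate, we must keep the higher Fourier coefficients small. For this we need a route that rarely meets an independent copy of itself. The construction follows \cite{HM}.

\begin{lemma}\label{lem:route}
For every $B\ge2$, there is a $B$-route $P$ such that an independent copy $P'$ satisfies $\E\binom{|P\cap P'|}{r}\le H^r$ for all $r$, where $H=O(\log^2B)$.
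\end{lemma}
\begin{proof}
Let $L=\lceil\log B\rceil$. Take independent uniform variables $U\in[0,B)$ and $U_J\in[0,1]$, where $J$ ranges over the dyadic subintervals of $[0,2^L]$ of length at least $1$. Set $P(i)=\lfloor F(i)\rfloor$, where
\[
F(i)=U+i+\frac1{L+1}\sum_JU_J\,\bigl|J\cap[0,i]\bigr| .
\]
The increments of $F$ lie in $[1,2]$, and $U$ ensures that $p_v\le1/B$. So $P$ is a $B$-route.

Fix $0=i_0<i_1<\cdots<i_r\le B$. Each $[i_{a-1},i_a]$ contains one of the dyadic intervals, say $J_a$, of length at least $(i_a-i_{a-1})/4$. Condition on $P'$ and on all variables except $U_{J_1},\ldots,U_{J_r}$, and then reveal these in order. The value $F(i_a)$ depends only on the first $a$ of them, and the last of these has coefficient $|J_a|/(L+1)$. Thus $P$ and $P'$ agree at $i_1,\ldots,i_r$ with probability at most $\prod_a4(L+1)/(i_a-i_{a-1})$. Summing over the gaps proves the claim with $H=4(L+1)(1+\ln B)$.
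\end{proof}

Define the potential $W_\phi(z)=\sum_S\hat\phi(S)^2z^{|S|}$ for $0<z\le1$.

\begin{lemma}\label{lem:potential}
Let $\phi$ be a $j$-independent gadget with $W_\phi(z)\le2$, and let $B\ge2(9/z)^j$. Then Lemma \ref{lem:double} can be applied, with the route of Lemma \ref{lem:route}, so that $W_{\phi'}(\eta z)\le2$ for $\eta=H^{-1/j}/81$.
\end{lemma}
\begin{proof}
The part of $\phi-1$ of degree at most $2j$ has $L^2$ norm at most $z^{-j}$. So Lemma \ref{lem:dual} gives a $j$-corrector with $|g|\le(9/z)^j\le B/2$.

Write $\langle f,f'\rangle=\sum_S\hat f(S)\hat f'(S)(\eta z)^{|S|}$, and set $\delta=\eta^j\le1/(81H)$. Since $\phi$ is $j$-independent, $\langle\phi-1,\phi-1\rangle\le\delta$. Splitting $g$ at degree $2j$ gives
\[
\langle g,g\rangle\le\delta+(\eta z)^{2j}(9/z)^{2j}\le2\delta .
\]
Now $W_{\phi'}(\eta z)$ is the expectation, over independent $P$ and $P'$, of the product over boxes $v$ of the inner product of the two densities used in $v$. In absolute value, this factor is at most $1+\delta$ if $v$ is on both routes, $1+2\delta c_v$ if it is on one, and $1+2\delta c_v^2$ if it is on neither. We have $\sum_{v\in P\cup P'}c_v\le4$ and $\sum_vc_v^2\le(4/B)\sum_vp_v=4$. Therefore
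\[
W_{\phi'}(\eta z)\le e^{16\delta}\,\E(1+\delta)^{|P\cap P'|}\le\frac{e^{16\delta}}{1-H\delta}\le2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gadget}]
Let $\phi_0$ be the one-cell gadget whose signs all equal a single random sign. It is $1$-independent, and $W_{\phi_0}(1/\mu)\le\cosh1<2$.

\emph{General $k$.} Starting from $\phi_0$, apply Lemma \ref{lem:potential} with $j=\lfloor k/2^i\rfloor$ and $B=b^j$, for $i=\lfloor\log k\rfloor,\ldots,1$. Since $2j+1\ge\lfloor k/2^{i-1}\rfloor$, each stage supplies the independence needed by the next, and the last stage gives $k$-independence. We can use one value $H=O((k\log b)^2)$ in all stages. The reciprocals of the $j$'s sum to at most $2$, so throughout the process
\[
1/z\le\mu\cdot81^{\log k}H^2=O\bigl(\mu(k\log b)^{11}\bigr).
\]
For large $C_0$, this gives $b\ge18/z$, so the lemma does apply at each stage. The result has $N=b^{\nu(k)}$ columns and $3^{\lfloor\log k\rfloor}N\le k^2N$ rows.

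\emph{The case $k=5$.} Here we avoid the logarithms by correcting each distance scale separately. Lemma \ref{lem:dual} gives a $1$-corrector for $\phi_0$ with $|g|\le9\mu$. Apply Lemma \ref{lem:double} with $B=18\mu$ and the route $P(i)=\lfloor U+(1+V)i\rfloor$, where $U\in[0,B)$ and $V\in[0,1]$ are independent and uniform. We obtain a $3$-independent gadget $\phi_1$. Let $F$ be its part of degree $4$.

The terms of $F$ within a single cell have $L^2$ norm at most $(\mu^2+9\mu)/B=O(\mu)$. Every other nonzero term uses two signs from each of two cells $v\ne v'$. Its coefficient is $\E[Y_vY_{v'}]$, where $Y_v=1$ if $v\in P$ and $Y_v=-c_v$ otherwise. Two cells that are $r\ge1$ columns apart both lie on $P$ with probability at most $1/(Br)$, and only if they are at most $2r$ rows apart. So the coefficient is
\[
O\left(\frac1{B\|v-v'\|_\infty}+\frac1{B^2}\right)=O\left(\frac1{B\|v-v'\|_\infty}\right).
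\]

For each power of two $D\le6B$, consider the pairs with $D/2<\|v-v'\|_\infty\le D$. Each lies in a common square of one of four shifted tilings by $2D\times2D$ squares. Assign it to one such square. The terms assigned to a square have $L^2$ norm $O(D^2\mu^2/(BD))=O(\mu D)$.

We have thus written $F=\sum_\alpha F_\alpha$, where each $F_\alpha$ is a sum of homogeneous quartics on disjoint sets of signs, each of norm at most $\omega_\alpha$, and where $\sum_\alpha\omega_\alpha=O(\mu B)=O(\mu^2)$. For each such quartic $f$, Lemma \ref{lem:dual} gives an even density whose part of degree at most $4$ is $1-f/(81\omega_\alpha)$. The product $\psi_\alpha$ of these densities is nonnegative, and its part of degree at most $4$ is $1-F_\alpha/(81\omega_\alpha)$. Hence $\sum_\alpha81\omega_\alpha(1-\psi_\alpha)$ is a $2$-corrector for $\phi_1$ that is bounded above by $O(\mu^2)$. A second application of Lemma \ref{lem:double}, with $B=\Theta(\mu^2)$, completes the proof.
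\end{proof}

\subsection{Upper Bound for Logarithmic Independence}\label{sec:log}

\begin{proposition}\label{prop:log}
There is an absolute constant $C_1$ such that $\|\Sur\|_4=O(m^{1+C_1/\kappa}\log^{0.75}m)$ for all $\kappa\ge4$ and $m\ge2$.
\end{proposition}

We will parametrize a path by a Lipschitz function. The following lemma limits how much such a function can bend, summed over all scales. It plays the role of the potential bounds in \cite{BK}.

\begin{lemma}\label{lem:bend}
Let $f$ be $1$-Lipschitz on $[0,1]$. Let $\delta_{\ell,i}=f((i+1)2^{-\ell})-2f(i2^{-\ell})+f((i-1)2^{-\ell})$ and $T_\ell=\sum_{0<i<2^\ell}|\delta_{\ell,i}|$. Then $T_\ell\le2$ and $\sum_{\ell=1}^LT_\ell\le4\sqrt L$.
\end{lemma}
\begin{proof}
The first claim holds because $|\delta_{\ell,i}|\le2^{1-\ell}$. Let $H_\ell$ be the part of $T_\ell$ with $i$ odd. For odd $i$, the numbers $2^{(\ell-1)/2}\delta_{\ell,i}$ are Haar coefficients of $f'$. So Cauchy--Schwarz and Bessel's inequality give $\sum_\ell H_\ell^2\le1$. The identity $\delta_{\ell-1,i}=\delta_{\ell,2i-1}+2\delta_{\ell,2i}+\delta_{\ell,2i+1}$ gives $T_\ell\le T_{\ell-1}/2+2H_\ell$. Hence $\sum_{\ell\le L} T_\ell\le4\sum_{\ell\le L} H_\ell\le4\sqrt L$.
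\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
Lemma \ref{lem:core} handles bounded $m$. By decreasing $\kappa$, we may assume that it is a power of two with $4\le\kappa\le\log m$. Set
\[
a=\lceil\sqrt{\log m}\,\rceil,\qquad L=\lfloor\log(m/\sqrt a)\rfloor,\qquad q_\ell=2^{-\ell}/a,\qquad\sigma_\ell=m2^{-\ell}/\sqrt a .
\]
Note that $1\le\sigma_L<2$.

\emph{Refining a path.} Add vertical segments to the graph of $\pi$ to get a curve from $(0,0)$ to $(1,1)$. In the coordinates $\alpha=(p+\tau)/2$ and $\gamma=(\tau-p)/2$, this curve is the graph $\gamma=f(\alpha)$ of a $1$-Lipschitz function with $f(0)=f(1)=0$. Round each $f(i2^{-\ell})$ down to a multiple of $q_\ell$, and interpolate linearly to get $f_\ell$. Since $a$ is an integer, $f_\ell$ is also $1$-Lipschitz. So the part $G_\ell$ of the square where $\gamma\le f_\ell(\alpha)$ meets each vertical line in an initial interval. Also $f_0=0$, and the grid values of $f_\ell$ determine those of $f_{\ell-1}$.

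For $1\le\ell\le L$, cut the $\alpha$-axis into segments of $\min(\kappa/2,2^\ell)$ steps of length $2^{-\ell}$. A \defn{pattern} consists of a level $\ell$, a segment, and a possible restriction of $f_\ell$ to that segment. Its \defn{weight} is $w=\kappa+\sum_i|\Delta_i|$, where the integers $\Delta_i$ are the second differences of $f_\ell/q_\ell$ at the interior grid points of the segment. A pattern is determined by its level, its segment, its first two values, and fewer than $\kappa/2$ numbers $\Delta_i$. So at most $m^{O(1)}(O(w/\kappa))^{\kappa/2}$ patterns have weight $w$. Also, $w\le m^{O(1)}$.

\emph{A union bound over patterns.} The \defn{gain} of a pattern is the contribution to $\xi(G_\ell)-\xi(G_{\ell-1})$ from the strip over its segment. We have $|f_\ell-f_{\ell-1}|\le q_\ell$ at even grid points, and $|f_\ell-f_{\ell-1}|\le(1+|\Delta_i|)q_\ell$ at odd ones. So the gain is $\xi(G^+)-\xi(G^-)$ for two simple regions of area $O(2^{-\ell}q_\ell w)$. By Lemma \ref{lem:core}, its $L^\kappa$ norm is $O(\sigma_\ell\sqrt{\kappa w})$.

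For a pattern of level $L$, we also define its \defn{error} to be $\zeta(G)+\E\zeta(G)$, where $G$ is the part of its strip in which $|\gamma-f_L(\alpha)|\le2^{1-L}$. This region is simple and has area $O(\kappa4^{-L})$. So the error has $L^\kappa$ norm $O(a\kappa)\le O(a\sqrt{\kappa w})$.

Let $\Xi$ be the largest of all the ratios $|\text{gain}|/(\sigma_\ell w)$ and $\text{error}/(aw)$. Then
\[
\E\,\Xi^\kappa\le m^{O(1)}\sum_w\bigl(O(w/\kappa)\bigr)^{\kappa/2}\bigl(O(\kappa/w)\bigr)^{\kappa/2}=m^{O(1)}2^{O(\kappa)} .
\]

\emph{Summing along the path.} Rounding changes each $\Delta_i$ by at most $2$. So the level-$\ell$ patterns of $f$ have total weight at most $\kappa+2^{\ell+2}+2^\ell aT_\ell$. By Lemma \ref{lem:bend}, the gains over all levels sum to at most
\[
\Xi\cdot\frac m{\sqrt a}\left(\kappa+4L+4a\sqrt L\right)=O(\Xi\,m\log^{0.75}m).
\]
Since $|f-f_L|\le2^{1-L}$, Lemma \ref{lem:core} bounds $|\xi(G_\pi)-\xi(G_L)|$ by twice the sum of the errors. This is $O(\Xi\,a(\kappa+2^La))=O(\Xi\,m\log^{0.75}m)$. Finally, $G_0$ does not depend on $\pi$, and $\|\xi(G_0)\|_4=O(m)$.
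\end{proof}

\subsection{Upper Bound for Constant Independence}\label{sec:const}

In this subsection, hidden constants may depend on $\kappa$.

\begin{proposition}\label{prop:const}
Let $s\ge2$ and $q\ge1$ be integers, and let $\kappa=2^sq$ and $\rho=2^s-1$. If $q>1$, assume that no key has more than two operations. Then $\|\Sur\|_4=O(m^{1+1/(2q\rho+1)})$ for $m\ge2$.
\end{proposition}

The idea is as follows. If a path collects large values in a grid, then the sums of squares over the blocks that it crosses are also large. These sums form a coarser grid of polynomials of twice the degree, to which we apply the same argument. The difficulty is that reinserted keys make different rows correlated. We handle this by identifying a class of polynomials that is preserved when we orthogonalize the rows and then square.

\paragraph{Poissonization.}
Cut $[0,1)$ into $2^L$ equal intervals, for an $L$ chosen later. Let $Z$ be the finite set of pairs (key, interval), and give each pair measure $2^{-L}t/n$.

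For each key $u$, independently draw $Q_u\sim\operatorname{Pois}(1)$. If $Q_u\ge1$, give $u$ the point $p_u$ and $Q_u-1$ fresh uniform points of $[0,n/t)$. Otherwise give it no points. The points that land in $[0,1)$ define counts on $Z$. On any $\kappa$ keys, these counts are distributed as a Poisson process.

A \defn{kernel} of degree $d$ is a function $f:Z^d\to\mathbb R$. Let $I_d(f)$ be its multiple Wiener--It\^o integral. This is a polynomial of degree at most $d$ in the counts. It is linear in $f$ and is unchanged by symmetrizing $f$. For $d=1$, it is the sum of $f$ over the points, minus $\int f$. We use two standard facts \cite{Last}. First,
\begin{equation}\label{eq:iso}
\E\,I_d(f)^2\le d!\,\|f\|_2^2 ,
\end{equation}
which remains valid for our counts when $2d\le\kappa$. Second, for symmetric $f$ and $f'$,
\begin{equation}\label{eq:product}
I_d(f)I_{d'}(f')=\sum_{r=0}^{\min(d,d')}\sum_{l=0}^r r!\binom dr\binom{d'}r\binom rl\,I_{d+d'-r-l}(f\star_r^lf'),
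\end{equation}
where $(f\star_r^lf')(z,u,w)=\int f(z,u,v)f'(z,w,v)\,dv$, with $z\in Z^{r-l}$ and $v\in Z^l$, and where $I_0(c)=c$. A Poisson process on $Z$ gives positive probability to every vector of counts, so \eqref{eq:product} holds identically.

Since $\Pr[Q_u\ge1]=1-1/e$ and $\E\max(Q_u-1,0)=1/e$, every $f$ of degree $1$ satisfies
\begin{equation}\label{eq:jensen}
\E\bigl[I_1(f)\mid(p_u)_u\bigr]=(1-1/e)\sum_u\bigl(f(u,p_u)-\E f(u,p_u)\bigr),
\end{equation}
where $f(u,p)=0$ for $p\ge1$. This will let us undo the Poissonization.

\paragraph{Flat kernels.}
A \defn{splitting} labels each variable of a kernel as \emph{left}, \emph{right}, or \emph{fixed}. Once values are chosen for the fixed variables, the kernel defines an integral operator from $L^2$ of the left variables to $L^2$ of the right variables. (Here $L^2(Z^0)=\mathbb R$.) The \defn{norm} of the splitting is the largest operator norm over all such choices.

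The two \defn{trivial} splittings, all left and all right, have norm $\|f\|_2$. Call $f$ \defn{$\epsilon$-flat} if $\|f\|_2\le1$ and every nontrivial splitting has norm at most $\epsilon$. In degree $1$, the second condition says that $|f|\le\epsilon$.

Averaging and symmetrizing preserve flatness. We also use the following \defn{disjoint-sum rule}. Suppose kernels are supported on $Z_1^d,Z_2^d,\ldots$, where the sets $Z_i$ are disjoint. Then their squared $L^2$ norms add, and each nontrivial norm of their sum is the maximum of the individual norms. Indeed, a fixed variable selects one summand, and if there is no fixed variable then the operator is block diagonal.

\begin{lemma}[Squaring Preserves Flatness]\label{lem:square}
Let $f_1,\ldots,f_b$ be kernels supported on $Z_0^d$, where $Z_0\subseteq Z$. In each case below, there are kernels $g_i$ supported on $Z_0^i$ such that $g_i/\sqrt b$ is $b^{-1/2}$-flat and
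\[
\max_aI_d(f_a)^2\le\theta\Bigl(b+\sum_{i=1}^{d^*}I_i(g_i)\Bigr).
\]
\begin{enumerate}
\item If the $f_a$ are $b^{-1/2}$-flat, we can take $\theta=O(1)$ and $d^*=2d$.
\item If $d=1$ and the $f_a$ are $1$-flat with disjoint supports, we can take $\theta=O(b^{1/q-1})$ and $d^*=2q$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case 1.} Assume the $f_a$ are symmetric. Let $\Gamma$ be their Gram matrix, let $A=(\Gamma+\mathrm{Id})^{-1/2}$, and let $\tilde f_a=\sum_{a'}A_{aa'}f_{a'}$. Each row of $A^{-1}$ has squared length $\Gamma_{aa}+1\le2$. So by Cauchy--Schwarz,
\[
\max_aI_d(f_a)^2\le2\sum_aI_d(\tilde f_a)^2 .
\]
View $\tilde f$ as a single kernel with an extra variable $a\in[b]$, which has counting measure and is labeled right. We claim:
\begin{itemize}
\item[($*$)] Every splitting of the other variables has norm at most $1$, except for the all-right splitting, which has norm at most $\sqrt b$.
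\end{itemize}
For the all-left splitting, the squared norm is $\|A\Gamma A\|\le1$. For the all-right splitting, it is $\operatorname{tr}(A\Gamma A)\le b$. For any other splitting, we stack $b$ operators of norm at most $b^{-1/2}$ and then apply the contraction $A$. This proves ($*$).

Expand $\sum_aI_d(\tilde f_a)^2$ using \eqref{eq:product}. The constant term is at most $d!\,b$. There are $O(1)$ other terms, and they have kernels of the form
\[
g(z,u,w)=\sum_a\int\tilde f_a(z,u,v)\tilde f_a(z,w,v)\,dv .
\]
Here $u$ and $w$ have equal length, so both $(z,u)$ and $(z,w)$ are nonempty. It suffices to show that $\|g\|_2\le\sqrt b$ and that every nontrivial splitting of $g$ has norm at most $1$.

Take a splitting of $g$, and choose values for its fixed variables. Use subscripts $\mathrm L$ and $\mathrm R$ for the left and right parts of each tuple. The operator of $g$ is the composition of two maps.
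\begin{itemize}
\item For each value of $(z_{\mathrm L},w_{\mathrm L})$, apply the first copy of $\tilde f$, with input $u_{\mathrm L}$ and output $(z_{\mathrm R},u_{\mathrm R},v,a)$. By ($*$), this has norm at most $1$ unless $(z,u)$ is all right, and it always has norm at most $\sqrt b$.
\item For each value of $(z_{\mathrm R},u_{\mathrm R})$, apply the second copy, with input $(z_{\mathrm L},w_{\mathrm L},v,a)$ and output $w_{\mathrm R}$. By ($*$) for the adjoint, this has norm at most $1$ unless $(z,w)$ is all left.
\end{itemize}
The all-right splitting gives $\|g\|_2\le\sqrt b$. Now suppose a splitting has norm greater than $1$. Then $(z,u)$ is all right or $(z,w)$ is all left. Since $g$ is symmetric in $u$ and $w$, it is also true that $(z,w)$ is all right or $(z,u)$ is all left. Both tuples are nonempty, so these two conditions force the splitting to be trivial.

\emph{Case 2.} Let $X_a=I_1(f_a)$. Then
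\[
\max_aX_a^2\le\Bigl(\sum_aX_a^{2q}\Bigr)^{1/q}\le b^{1/q-1}\Bigl(b+\sum_aX_a^{2q}\Bigr).
\]
By repeated use of \eqref{eq:product}, $X_a^{2q}$ is a sum of $O(1)$ terms $c\,I_i(f_a^{r_1}\otimes\cdots\otimes f_a^{r_i})$ with $0\le i\le2q$ and $r_1,\ldots,r_i\ge1$. Each $c$ is a constant times a product of integrals $\int f_a^r$ with $r\ge2$, so $c=O(1)$. Every splitting of such a tensor product has norm at most $1$. Summing over $a$ with the disjoint-sum rule completes the proof.
\end{proof}

\paragraph{Chains in arrays.}
An \defn{array} of degree $d$ has $N$ columns and $M\le N$ rows, both powers of two. Its entry in column $i$ and row $j$ is $X_{ij}=I_d(f_{ij})$, where $f_{ij}$ is supported on $Z_i^d$ and the sets $Z_i$ are disjoint. A \defn{chain} is a set of at most $M$ cells in distinct columns, with rows nondecreasing from left to right. Define
\[
\Lambda(X)=\frac1{\sqrt{MN}}\max_{\text{chains }\mathcal C}\ \sum_{(i,j)\in\mathcal C}|X_{ij}| .
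\]

\begin{lemma}\label{lem:chain}
Let $s\ge1$ and $\rho=2^s-1$, and let $X$ be an array of degree $d$.
\begin{enumerate}
\item If its kernels are $M^{-1/(2\rho)}$-flat and $2^sd\le\kappa$, then $\|\Lambda(X)\|_{2^s}=O(M^{1/(2\rho)})$.
\item If $d=1$, $s\ge2$, its kernels are $1$-flat with disjoint supports, and $2^sq\le\kappa$, then $\|\Lambda(X)\|_{2^s}=O(M^{1/(2q\rho)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $s$. For $s=1$, Cauchy--Schwarz gives $\Lambda(X)^2\le N^{-1}\sum_{i,j}X_{ij}^2$, and \eqref{eq:iso} gives the claim.

Let $s\ge2$, and let $b$ be the largest power of two with $b\le M^{1/\rho}$. Group the rows into blocks $J$ of size $b$, and the columns into blocks $P$ of size $c=bN/M$. There are $N'=M/b=N/c$ blocks of each kind. The corresponding case of Lemma \ref{lem:square} gives
\[
\max_{j\in J}X_{ij}^2\le\theta K_{iJ},\qquad\text{where }K_{iJ}=b+\sum_{l=1}^{d^*}I_l(g^l_{iJ})\ge0
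\]
and $2^{s-1}d^*\le\kappa$. In both cases, it suffices to prove that $\|\Lambda(X)\|_{2^s}^2=O(\theta b)$.

\emph{The coarser arrays.} Let $Y^l_{PJ}=(bc)^{-1/2}\sum_{i\in P}I_l(g^l_{iJ})$. By the disjoint-sum rule and $c\ge b$, its kernel is $(1/b)$-flat. For each power of two $r\le N'$, average aligned groups of $r$ rows of $Y^l$. This gives an array $Y^{l,r}$ with $N'$ columns, $N'/r$ rows, and $(1/b)$-flat kernels.

Let $\rho'=2^{s-1}-1$, so that $\rho=2\rho'+1$. From $M<(2b)^\rho$, we get $(N')^{1/(2\rho')}\le3b$. Hence the first case of the lemma, for $s-1$, applies to $Y^{l,r}/3$. It gives $\|\Lambda(Y^{l,r})\|_{2^{s-1}}=O(b\,r^{-1/(2\rho')})$. Therefore
\begin{equation}\label{eq:coarse}
\Sigma:=\sum_{l,r}\Lambda(Y^{l,r})\qquad\text{satisfies}\qquad\|\Sigma\|_{2^{s-1}}=O(b).
\end{equation}

\emph{Comparing the two scales.} Fix a chain of $X$. For each column block $P$ that it meets, let $n_P\le c$ be the number of its cells in $P$. Let $r_P$ be the number of row blocks spanned by these cells, rounded up to a power of two. Then $\sum n_P\le M$ and $\sum r_P\le4N'$.

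The span is covered by the two aligned groups of $r_P$ row blocks that contain its bottom and its top. (They may coincide.) Let $\gamma_P$ be the sum, over $l$ and over these two groups, of the absolute value of the entry of $Y^{l,r_P}$ in column $P$. The chain has at most one cell per column, and $K_{iJ}\ge0$. So the squares of its entries in $P$ sum to at most $\theta r_P(2bc+\sqrt{bc}\,\gamma_P)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:block}
\sum_{(i,j)\in\mathcal C}|X_{ij}|\le\sqrt{2\theta bc}\sum_P\sqrt{n_Pr_P}+\sqrt\theta\,(bc)^{1/4}\Bigl(\sum_Pn_P\sqrt{r_P}\Bigr)^{1/2}\Bigl(\sum_P\sqrt{r_P}\,\gamma_P\Bigr)^{1/2}.
\end{equation}

We bound the three sums on the right. The first is at most $2\sqrt{MN'}$. The second is at most $\sqrt c$ times the first, hence at most $2\sqrt{MN}$. For the third, at most $4N'/r$ blocks have $r_P=r$. Their bottom groups form at most four chains of $Y^{l,r}$, and so do their top groups. Each such chain has sum at most $(N'/\sqrt r)\Lambda(Y^{l,r})$. So the third sum is at most $8N'\Sigma$.

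Since $\sqrt{bc}\,N'=\sqrt{MN}$, inequality \eqref{eq:block} gives $\Lambda(X)\le\sqrt\theta\,(3\sqrt b+4\sqrt\Sigma)$. Squaring and applying \eqref{eq:coarse} completes the induction.
\end{proof}

It remains to cut the region under a path into chains.

\begin{proof}[Proof of Proposition \ref{prop:const}]
Let $L$ be the largest integer with $2^L\le m^{2q\rho/(2q\rho+1)}$. For $0\le i\le\ell\le L$, consider the grid of dyadic rectangles $Q$ of width $2^{-\ell}$ and height $2^{-i}$. We have $2^{-i}\ge1/m\ge1/R$, so Lemma \ref{lem:core} gives
\[
\E\zeta(Q)\le\sigma^2:=3m^22^{-\ell-i}.
\]
Each of $\xi(Q)$ and $\zeta(Q)-\E\zeta(Q)$ is a sum as in \eqref{eq:jensen}, for a kernel $f$ that is supported on the column of $Q$ and satisfies $|f|\le1$ and $\|f\|_2\le\sigma$. The choice of $L$ gives $\sigma^2\ge m^24^{-L}\ge2^{L/(q\rho)}$. So $f/\sigma$ is $2^{-i/(2q\rho)}$-flat.

If $q=1$, apply the first case of Lemma \ref{lem:chain}. If $q>1$, split each kernel into two parts, according to whether the key's first operation occurs in the row of $Q$. This gives two arrays, each with disjoint supports, and we apply the second case. Since $\Lambda$ is convex, \eqref{eq:jensen} and Jensen's inequality transfer the bound to the original dots. We conclude that
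\begin{equation}\label{eq:chains}
\Bigl\|\max_{\text{chains }\mathcal C}\ \sum_{Q\in\mathcal C}\bigl(|\xi(Q)|+|\zeta(Q)-\E\zeta(Q)|\bigr)\Bigr\|_4=O\bigl(m\,2^{i/(2q\rho)}\bigr).
\end{equation}

Now fix $\pi$. On each dyadic column of width $2^{-\ell}$, let $\pi_\ell$ be the value of $\pi$ at the left endpoint, rounded down to a multiple of $2^{-\ell}$. Let $\pi_{-1}=0$. On each column of width $2^{-L}$, let $\pi^+$ be the supremum of $\pi$, rounded up to a multiple of $2^{-L}$. Then $\pi_{-1}\le\pi_0\le\cdots\le\pi_L\le\pi\le\pi^+$, and all of these functions are nondecreasing.

The region between $\pi_{\ell-1}$ and $\pi_\ell$ has area at most $4\cdot2^{-\ell}$. In each column of width $2^{-\ell}$, cut its vertical section into maximal dyadic intervals. By the area bound, this produces at most $4\cdot2^i$ rectangles of height $2^{-i}$. Each is the lowest or the highest dyadic interval of that length inside its section, and both of these move monotonically with the column. So the rectangles of height $2^{-i}$ form $O(1)$ chains.

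The same applies to the region between $\pi_L$ and $\pi^+$, which has area at most $3\cdot2^{-L}$. By Lemma \ref{lem:core}, summing over its rectangles $Q$,
\[
|\xi(G_\pi)-\xi(G_{\pi_L})|\le\sum_Q\bigl(\zeta(Q)+\E\zeta(Q)\bigr)\le\sum_Q|\zeta(Q)-\E\zeta(Q)|+18m^22^{-L}.
\]
Combining these decompositions with \eqref{eq:chains} gives
\[
\|\Sur\|_4=O\Bigl(m\sum_{0\le i\le\ell\le L}2^{i/(2q\rho)}+m^22^{-L}\Bigr)=O\bigl(m^{1+1/(2q\rho+1)}\bigr).\qedhere
\]
\end{proof}

\section{Analysis of Linear Probing}\label{sec:probing}

Two propositions connect Section \ref{sec:surplus} to running times. We first state them and deduce the theorems.

\begin{proposition}[From Surplus to Running Time]\label{prop:up}
Let $k\ge5$ and $2\le m_0=O(y^{7/6})$. Suppose that, with $(k-1)$-independent positions,
\begin{equation}\label{eq:hyp}
\|\Sur\|_4=O\left(\frac{m^2}y\Bigl(\frac{m_0}m\Bigr)^{6/7}\right)\qquad\text{for all }m\ge m_0 .
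\end{equation}
Then $\Qry_k$ and $\Ins_k/\beta$ are $O(x+m_0^2/y)$. For workloads that insert each key at most once, \eqref{eq:hyp} is needed only when no key has more than two operations.
\end{proposition}

\begin{proposition}[From Gadgets to Running Time]\label{prop:down}
Both $\Qry_k$ and $\Ins_k/\beta$ are $\Omega(x)$. If there is a $k$-independent gadget with $N\ge4$ columns, $M\le y/17$ rows, and $\mu\le y$ signs per cell, then both are $\Omega(x+\mu N)$. These bounds hold for workloads that insert each key at most once.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:exact}, and \ref{thm:fresh}]
\emph{Upper bounds.} Suppose $2^sq\le k-1$ with $s\ge2$, and let $\rho=2^s-1$. Since $q\rho\ge3$, Proposition \ref{prop:const} gives \eqref{eq:hyp} with $m_0=2y^{1+1/(2q\rho)}$. Hence $\Qry_k$ and $\Ins_k/\beta$ are
\[
O\bigl(x+y^{1+1/(q\rho)}\bigr).
\]
This holds for all workloads if $q=1$, and for workloads without reinsertions otherwise. Taking $q=1$ gives the upper bounds in Theorem \ref{thm:exact}. For Theorem \ref{thm:fresh}, take $4\le2^s\le k-1$ with $2^s=\Theta(\sqrt k)$, and take $q=\lfloor(k-1)/2^s\rfloor$. Then $q\rho=k-O(\sqrt k)$, and we choose $\beta=\Theta(x^{1/(q\rho+1)})$.

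For Theorem \ref{thm:main}, let $\delta=C_1/(k-1)$. If $\delta>1/20$, then $k$ is bounded, and the bound for $k=5$ suffices when $C$ is large. Otherwise, let $m_0=2y^{1+2\delta}\log^{0.75}(2y)=O(y^{7/6})$. Then $m_0^\delta\log^{0.75}m_0=O(m_0/y)$. For $m\ge m_0$, it follows that $m^\delta\log^{0.75}m=O((m_0/y)(m/m_0)^{1/7})$. So Proposition \ref{prop:log} gives \eqref{eq:hyp}, and $m_0^2/y=O(y^{1+4\delta}\log^{1.5}x)$.

\emph{Lower bounds.} We may assume that $y$ exceeds a large constant, since otherwise the $\Omega(x)$ bound suffices. For $k=5$, Proposition \ref{prop:gadget} gives a gadget with $\mu=\Theta(y^{1/3})$, $N=\Theta(y)$, and at most $y/17$ rows. So $\mu N=\Omega(y^{4/3})$.

For general $k$, we may also assume that $y^{1/\nu(k)}\ge\log^Cx$. Then $\nu(k)\le\log x$, and so $k\le3\log x$. Take
\[
b=\bigl\lfloor(y/(17k^2))^{1/\nu(k)}\bigr\rfloor=\Theta(y^{1/\nu(k)}),\qquad\mu=\bigl\lfloor b/(C_0(k\log x)^{11})\bigr\rfloor .
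\]
For large $C$, we have $\mu\ge1$ and $b\ge\nu(k)$. Proposition \ref{prop:gadget} gives a gadget with at most $y/17$ rows and with $N=b^{\nu(k)}\ge(b+1)^{\nu(k)}/e=\Omega(y/k^2)$ columns. So $\mu N=\Omega(y^{1+1/\nu(k)}/\log^{24}x)$. Proposition \ref{prop:down} now gives the lower bound in Theorem \ref{thm:main}. The remaining lower bounds follow from $\nu(2^s+1)=2^s-1$ and $\nu(k)\le k-1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:up}}

Let $t_0=x^2+\beta m_0^2=O(x^{7/3})$. We will show that, for every window and every key $u$,
\begin{equation}\label{eq:goal}
\E\,D_{h(u)+1}(T)=O(t_0/x)=O(x+m_0^2/y).
\end{equation}
The proposition then follows from Lemma \ref{lem:cost}. Here we charge each rebuild, and the at most $n$ keys present just after it, to the preceding $R$ insertions. We may assume $t_0\le n$, since otherwise $n=O(1)$.

\paragraph{Simplifying the workload.}
Postpone each deletion until it is needed to keep the load factor at most $1-1/x$, and cancel it if the key is reinserted first. This only enlarges the sets of keys present, so it does not decrease the value of any path in Lemma \ref{lem:lpp}. The window now has at most $2R$ operations.

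Next, condition on $h(u)$, set $j=h(u)+1$, and discard $u$. The remaining hashes are $(k-1)$-independent. Adding an independent uniform number in $[0,1)$ to each hash puts us in the setting of the path surplus problem.

Consider a path of length $t'$ that ends at slot $j-1$. The key $u$ contributed at most $\lceil t'/n\rceil\le1+t'/(2x)$ to its value. Without $u$, its expected value is at most $-t'/x$. So its original value is at most
\[
1-t'/(2x)+(\text{its deviation from its mean, without }u).
\]

\paragraph{Bounding the deviations.}
For $t\le n$, the deviation of any path of length $t'\le t$ is at most $V_t+\Sur_t$. Here $\Sur_t$ is the maximum surplus for the interval $[j-t,j)$, for which $m^2=t/\beta$. The term $V_t$ is the maximum, over integers $0\le t'\le t$, of the centered number of initial keys with hashes in $[j-t',j)$.

The centered count in an interval of length $2^\ell$ has fourth moment at most $4\cdot4^\ell$. Decomposing $[j-t',j)$ into dyadic intervals therefore gives $\|V_t\|_4\le\sum_{2^\ell\le t}(4t2^\ell)^{1/4}=O(\sqrt t)$.

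Consider the scales $t=n,n/2,n/4,\ldots$ that are at least $t_0$. Call $t$ \defn{bad} if $V_t+\Sur_t>t/(4x)$. Since $t/x=m^2/y$, Markov's inequality and \eqref{eq:hyp} give
\[
\Pr[t\text{ is bad}]=O\bigl((x^2/t)^2+(\beta m_0^2/t)^{12/7}\bigr)=O\bigl((t_0/t)^{12/7}\bigr).
\]

Suppose $n$ is not bad. Let $t^*$ be the smallest scale such that no scale $t\ge t^*$ is bad. There are three kinds of paths.
\begin{itemize}
\item A path of length at most $t^*$ has value at most $1+t^*/(4x)$.
\item A path of length in $(t/2,t]$, for a scale $t>t^*$, has value at most $1$.
\item A path of length $t'>n$ splits into at most $2t'/n$ pieces, each of deviation at most $n/(4x)$ by periodicity. So it also has value at most $1$.
\end{itemize}
Thus this case contributes at most
\[
O\Bigl(\frac{t_0}x+\sum_t\frac tx\Pr[t\text{ is bad}]\Bigr)=O(t_0/x)
\]
to the expectation. If $n$ is bad, we use $D_j(T)\le2n$. This case contributes $O(t_0(t_0/n)^{5/7})$, which is $O(t_0/x)$ because $t_0/n=O(x^{-5/3})$. This proves \eqref{eq:goal}. \qed

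\subsection{Proof of Proposition \ref{prop:down}}

We use three consequences of Knuth's formulas \cite[Section 6.4]{Knuth} for a fully random table without tombstones, in our range $x\le n^{1/4}$. At load factor $1-1/x$, the average successful query takes expected time $\Theta(x)$, and the total displacement $\sum_jD_j$ has expectation $O(nx)$. At load factor at least $1-2/x$, an insertion takes expected time $\Omega(x^2)$.

The first fact gives $\Qry_k=\Omega(x)$. A workload that raises the load factor from $1-2/x$ to $1-1/x$ at the start of every second window gives $\Ins_k=\Omega(\beta x)$. Now suppose that we have a gadget as in the proposition, so that $x\ge y\ge17$.

\paragraph{The workload.}
Take $(1-9/x)n$ permanent keys, and disjoint batches $E_0,\ldots,E_{2M}$ of $8n/x$ further keys each. The window begins with the permanent keys and $E_0$. By alternating deletions and insertions, replace $E_0$ with $E_1$, then $E_1$ with $E_2$, and so on. This uses $16Mn/x<R$ insertions. Let $T_r$ be the time at which all of $E_r$ is present.

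\paragraph{The hash function.}
Let $w=\lfloor\mu x/16\rfloor\ge\mu x/32$. A \defn{stripe} consists of $N$ consecutive columns of $2w$ slots, each with a left half and a right half. Since $N\le M\le x$, a stripe has at most $x^3\le n$ slots. So we can cover at least half of the table with disjoint stripes.

Start with a fully random hash function, and draw an independent sample of the gadget for each stripe. For each column $i$ of a stripe and each row $r\in[M]$, list the keys of $E_{2r-1}$ that hash into that column, in a fixed order. For $a\le\mu$, send the $a$-th listed key (if there is one) to the half indicated by the $a$-th sign of cell $(i,r)$, keeping its offset within the half. Leave all other hashes unchanged.

Condition on the columns and offsets of all keys. The half of each key is then given by its own gadget sign or by its own fresh random bit. Any $k$ of these are independent and uniform. So the new hash function is $k$-independent.

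\paragraph{A path of large value.}
Fix a stripe, condition on its gadget sample, and choose a trail $(i,r_i)_{i\in[N]}$. The signs of cell $(i,r_i)$ all indicate the same half of column $i$. Let the path visit that half at time $T_{2r_i-1}$. Let it visit the other half at time $T_{2r_i-2}$ if that is the left half, and at time $T_{2r_i}$ if it is the right half. These times are nondecreasing because the $r_i$ are strictly increasing.

Let $K$ be the number of keys of $E_{2r_i-1}$ that hash into column $i$. It is binomial with mean $16w/x\le\mu$. Since $\min(K,\mu)\ge K-K(K-1)/(2\mu)$, we have $\E\min(K,\mu)\ge\E K/2=8w/x$.

Before the hashes are modified, column $i$ contributes $-2w/x$ to the expected value of the path. The modification adds $\frac12\E\min(K,\mu)\ge4w/x$. So each column contributes at least $2w/x\ge\mu/16$.

For a slot $j$ in column $i+1$, follow this path through the first $i$ columns, and continue to slot $j-1$ at time $T_{2M}$. The last part loses at most $2w/x$ in expectation. By Lemma \ref{lem:lpp}, $\E D_j(T_{2M})\ge(i-1)\cdot2w/x$. Summing over all slots of all stripes gives
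\[
\sum_{j=1}^n\E D_j(T_{2M})=\Omega(n\mu N).
\]

\paragraph{Running times.}
A key outside the workload has an independent uniform hash. By Lemma \ref{lem:cost}, querying it at time $T_{2M}$ takes expected time $\Omega(\mu N)$.

The keys present at time $0$ have fully random hashes. So, again by Lemma \ref{lem:cost}, the insertions of the window take expected time $\Omega(n\mu N)-O(nx)$. Repeat the construction for $\lceil\beta\rceil$ windows, with fresh batches and independent gadget samples. To reach a window boundary, replace keys of the current batch with fresh, fully random keys. Including the initial filling, this workload has $O(n)$ insertions. Hence $\Ins_k\ge\Omega(\beta\mu N)-O(\beta x)$. Together with $\Ins_k=\Omega(\beta x)$, this gives $\Ins_k=\Omega(\beta(x+\mu N))$. \qed

\end{document}
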